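\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{question}[theo]{Question}

\title{On the fibers of non-K\"ahler Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Matsushita's equidimensionality theorem for proper holomorphic Lagrangian fibrations is false without the K\"ahler assumption. For any $n\geq 2$, we construct a simply connected holomorphic symplectic manifold of dimension $2n$, with a proper Lagrangian fibration over a ball, whose central fiber is a smooth compact hypersurface. More generally, we construct Lagrangian fibrations over a neighborhood of the zero section in the conormal bundle of any submanifold of projective space. It follows that the base of a Lagrangian fibration can have singularities which are neither rational nor log canonical.
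\end{abstract}

\section{Introduction}

Matsushita proved in \cite{matsuequi} that a Lagrangian fibration $f:X\rightarrow B$ whose total space is a K\"ahler manifold, compact or not, has the following properties:
\begin{enumerate}
\item \label{p1} Every irreducible component of every fiber is Lagrangian. In particular, $f$ is equidimensional.
\item \label{p2} If $B$ is smooth, $f$ is flat.
\end{enumerate}
Throughout the paper, a {\it Lagrangian fibration} is a proper surjective holomorphic map with connected fibers, from a connected complex manifold $X$ equipped with a holomorphic symplectic form to a normal complex space $B$, whose general fiber is a Lagrangian submanifold. We write ${\rm dim}\,X=2n$.

Properties \ref{p1} and \ref{p2} are the starting point for the study of singular fibers. De Cataldo, Kim and Schnell \cite{dcks} recently extended equidimensionality to singular symplectic spaces, again assuming that they are K\"ahler, as part of their work on the support theorem. In Matsushita's proof, the K\"ahler assumption serves to guarantee that the sheaf $R^2f_*K_X\cong R^2f_*\mathcal{O}_X$ has no torsion (see \cite{kollar}, \cite{takegoshi}). The conjugate of the symplectic form defines a section of this sheaf which is generically zero, hence zero.

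The statement itself involves no metric. Over a ball, it says that $n$ independent Poisson commuting holomorphic functions, with connected level sets and defining a proper map, have all their level sets of dimension $n$. Other basic facts about such integrable systems, like the completeness of the Hamiltonian flows and the Liouville theorem, need only properness. One is thus led to the following

\begin{question}\label{question}
Do properties \ref{p1} and \ref{p2} hold for all Lagrangian fibrations, at least when the base is smooth?
\end{question}

The answer is trivially yes for $n=1$. To our knowledge, the question was open for all $n\geq 2$. Our main result gives a negative answer in each of these dimensions, with the largest possible jump in fiber dimension.

\begin{theo}\label{theomain}
For any $n\geq 2$, there exist a simply connected holomorphic symplectic manifold $X$ of dimension $2n$ and a Lagrangian fibration $f:X\rightarrow B$ over a ball $B\subset\mathbb{C}^n$ centered at $0$, such that:

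(i) The fiber $f^{-1}(0)$ is a smooth compact hypersurface of $X$. All the other fibers have dimension $n$.

(ii) The sheaf $R^2f_*K_X$ has a nonzero subsheaf supported at $0$.

(iii) The general fiber of $f$ carries a monodromy invariant integral class of type $(1,1)$ whose Hermitian form is nondegenerate, of signature $(n-1,1)$.
\end{theo}

By (iii), equidimensionality already fails for fibers polarized with a single negative direction. Taking products with copies of $C\times\Delta\rightarrow\Delta$, where $C$ is an elliptic curve and $\Delta$ a disc, we get Lagrangian fibrations over a smooth $n$-dimensional base having a fiber of any prescribed dimension between $n$ and $2n-1$.

The map $f$ will be obtained from an equidimensional Lagrangian fibration over the blow-up of $B$ at $0$. This blow-up is a neighborhood of the zero section in the conormal bundle of a hyperplane of $\mathbb{P}^n$. We prove in Section \ref{secconormal} that the hyperplane can be replaced by any submanifold.

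\begin{theo}\label{theoconormal}
Let $Z\subset\mathbb{P}^n$ be a connected closed complex submanifold of dimension $e$, with $0<e<n$. There exist an open disc bundle $U\subset N^*_{Z/\mathbb{P}^n}$ around the zero section $Z$ and a Lagrangian fibration $p:X\rightarrow U$ such that:

(i) All the fibers of $p$ have dimension $n$.

(ii) The inverse image $p^{-1}(Z)$ is a compact submanifold of dimension $n+e$.

(iii) $R^1p_*\mathcal{O}_X\cong\Omega_U$.

(iv) $\pi_1(X)\cong\pi_1(Z)$.

(v) The general fiber of $p$ carries a monodromy invariant integral class of type $(1,1)$ whose Hermitian form is nondegenerate, of signature $(e,n-e)$.
\end{theo}

The zero section of $N^*_{Z/\mathbb{P}^n}$ can always be contracted to a point, and this has consequences for the singularities of the base. When $X$ is a projective hyper-K\"ahler manifold, $B$ is $\mathbb{Q}$-factorial and log terminal by \cite{matsubase}. It is isomorphic to $\mathbb{P}^n$ if it is smooth \cite{hwang}, and a proof that it is always $\mathbb{P}^n$ is given in the recent preprint \cite{openai}. In Section \ref{secproofs}, we deduce from Theorem \ref{theoconormal} the following

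\begin{coro}\label{corobase}
(i) For any $n\geq2$, there is a Lagrangian fibration whose base has dimension $n$ and an isolated singularity which is neither rational nor log canonical.

(ii) There is a Lagrangian fibration of a simply connected symplectic sixfold whose base is a neighborhood of an ordinary double point, hence is not $\mathbb{Q}$-factorial.
\end{coro}

The construction uses several known ideas. The description of a smooth Lagrangian fibration by a lattice of closed $1$-forms is classical (see \cite{DM}, \cite{freed}). That such forms can be obtained from a complex Lagrangian submanifold of $T^*\mathbb{C}^n$ in general position with respect to a real structure is explained in \cite{hitchin} and \cite{ACD}. Non-K\"ahler families of tori over compact curves go back to Blanchard \cite{blanchard} and Calabi \cite{calabi}. We apply the construction of \cite{hitchin}, \cite{ACD} in Section \ref{sectori} to the conormal bundle of a submanifold of a torus, where the general position condition turns out to be automatic near the zero section. We then divide by a symmetric group and resolve, as Beauville does for generalized Kummer varieties \cite{beauville}, and as Guan and Bogomolov do for their non-K\"ahler analogues \cite{guan}, \cite{bogomolov}. For a hyperplane, passing to the quotient is what makes the contracted base smooth.

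\begin{rema}{\rm
The manifolds $X$ constructed here are not compact. We do not know whether a {\it compact} non-K\"ahler holomorphic symplectic manifold can have a Lagrangian fibration which is not equidimensional.}
\end{rema}

\section{Torus fibrations over conormal bundles}\label{sectori}

We first recall the standard construction of smooth Lagrangian fibrations.

\begin{lemm}\label{lelattice}
Let $W$ be a complex manifold of dimension $n$, let $V$ be a real vector space of dimension $2n$ and let $\Lambda\subset V$ be a lattice. Let $v\mapsto\theta_v$ be an $\mathbb{R}$-linear map from $V$ to the space of closed holomorphic $1$-forms on $W$. Assume that, for any $w\in W$, the map
\begin{eqnarray}\label{eqeval}
V\rightarrow T^*_wW,\quad v\mapsto\theta_v(w),
\end{eqnarray}
is bijective. Let $Y$ be the quotient of $T^*W$ by the translations by the forms $\theta_\lambda$, $\lambda\in\Lambda$. Then $Y$ is a holomorphic symplectic manifold, and the projection $\rho:Y\rightarrow W$ is a proper submersion whose fibers are Lagrangian tori. Furthermore, there is an exact sequence
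\begin{eqnarray}\label{eqhodge}
0\rightarrow T_W\rightarrow{\rm Hom}_{\mathbb{R}}(V,\mathbb{C})\otimes_{\mathbb{C}}\mathcal{O}_W\rightarrow R^1\rho_*\mathcal{O}_Y\rightarrow0,
\end{eqnarray}
where the first map sends $t$ to the linear form $v\mapsto\theta_v(t)$, and has image $H^{1,0}(Y_w)$ at the point $w$.
\end{lemm}

\begin{proof}
The map $(w,v)\mapsto\theta_v(w)$ is a diffeomorphism $W\times V\cong T^*W$ under which $\Lambda$ acts by translations on the second factor. The action is thus free and properly discontinuous, and we get a diffeomorphism over $W$
\begin{eqnarray}\label{eqdiffeo}
Y\cong W\times(V/\Lambda).
\end{eqnarray}
The translation by $\theta_\lambda$ is holomorphic. It changes the Liouville form of $T^*W$ by the pull-back of $\theta_\lambda$, which is closed, so it preserves the canonical symplectic form. The complex structure and the symplectic form therefore descend to $Y$, and the fibers $Y_w=T_w^*W/\Lambda$ are Lagrangian. Finally, $H^1(Y_w,\mathbb{C})={\rm Hom}_{\mathbb{R}}(V,\mathbb{C})$, and $H^{1,0}(Y_w)$ is the space of $\mathbb{C}$-linear forms on $T^*_wW$, that is, $T_wW$. So (\ref{eqhodge}) is the exact sequence given by the Hodge filtration.
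\end{proof}

Let now $V$ be a complex vector space of dimension $n$, with a lattice $\Lambda$ and a positive definite Hermitian form $h$, linear in the first variable. Let $A=V/\Lambda$. The tangent space to $T^*A=A\times V^*$ at any point is $V\oplus V^*$. For $v\in V$, we define a translation invariant holomorphic $1$-form $\theta_v$ on $A\times V^*$ by
\begin{eqnarray}\label{eqtheta}
\theta_v(u,\xi)=h(u,v)+\xi(v),\qquad (u,\xi)\in V\oplus V^*.
\end{eqnarray}
These forms are closed and depend $\mathbb{R}$-linearly on $v$. The first term of (\ref{eqtheta}) is antilinear in $v$ and the second is linear, so we have a $\mathbb{C}$-linear isomorphism
\begin{eqnarray}\label{eqiso}
V\oplus V^*\cong{\rm Hom}_{\mathbb{R}}(V,\mathbb{C}),\quad(u,\xi)\mapsto(v\mapsto\theta_v(u,\xi)).
\end{eqnarray}

Let $E\subset A$ be a connected closed complex submanifold of dimension $e$. Its conormal bundle $N^*_E\subset T^*A$ is a Lagrangian submanifold, of dimension $n$. We restrict the forms $\theta_v$ to it.

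\begin{prop}\label{propkey}
The map $V\rightarrow T^*_w(N_E^*)$, $v\mapsto\theta_v(w)$, is bijective for all $w$ in an open neighborhood of the zero section of $N^*_E$.
\end{prop}

\begin{proof}
Both spaces have real dimension $2n$ and bijectivity is an open condition, so it suffices to prove injectivity at a point $w=(x,0)$, $x\in E$. The tangent space to $N_E^*$ at $w$ is the sum of the tangent spaces to the zero section and to the fiber:
\begin{eqnarray}\label{eqtangent}
T_w(N_E^*)=T_xE\oplus N^*_{E,x}\subset V\oplus V^*.
\end{eqnarray}
The vanishing of $\theta_v$ on the first summand means that $v$ is $h$-orthogonal to $T_xE$. Its vanishing on the second summand means that $v\in T_xE$. As $h$ is definite, the two conditions together imply $v=0$.
\end{proof}

We fix a connected open neighborhood $W\subset N_E^*$ of the zero section on which Proposition \ref{propkey} holds. Lemma \ref{lelattice} then provides a smooth Lagrangian fibration $\rho:Y\rightarrow W$. We denote by $\omega$ the real alternating form $\pm{\rm Im}\,h$ on $V$, with the sign chosen so that $\omega$ is a {\it negative} $(1,1)$-form for the given complex structure of $V$.

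\begin{lemm}\label{lehodge}
(i) There is a canonical isomorphism $R^1\rho_*\mathcal{O}_Y\cong\Omega_W$.

(ii) For any $w\in W$, the class $\omega\in H^2(Y_w,\mathbb{R})$ is of type $(1,1)$, and its Hermitian form is nondegenerate of signature $(e,n-e)$.
\end{lemm}

\begin{proof}
(i) Under (\ref{eqiso}), the first map of (\ref{eqhodge}) is the differential of the inclusion $W\subset T^*A$. Hence $R^1\rho_*\mathcal{O}_Y$ is the normal bundle of $W$ in $T^*A$. As $W$ is Lagrangian, the symplectic form of $T^*A$ identifies this bundle with $\Omega_W$.

(ii) The form $\omega$ is nondegenerate, so it has a dual form $\omega^{-1}$ on ${\rm Hom}_{\mathbb{R}}(V,\mathbb{C})$. It is of type $(1,1)$ on $Y_w$ if and only if $H^{1,0}(Y_w)$ is isotropic for $\omega^{-1}$. In unitary coordinates $v_j$ on $V$, the form $\omega^{-1}$ is a multiple of $\sum_j\partial_{v_j}\wedge\partial_{\overline{v}_j}$, and (\ref{eqiso}) sends $(u,\xi)$ to $\sum_j(u_j\,d\overline{v}_j+\xi_j\,dv_j)$. Thus $\omega^{-1}$ corresponds to a multiple of
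$$((u,\xi),(u',\xi'))\mapsto\xi(u')-\xi'(u),$$
which is the symplectic form of $T^*A$. The subspace $H^{1,0}(Y_w)=T_wW$ is isotropic for it, which proves the first statement.

The Hermitian form of $\omega$ on $Y_w$ is nondegenerate for all $w$, so its signature is constant and we can compute it at $w=(x,0)$. By (\ref{eqtheta}) and (\ref{eqtangent}), the map (\ref{eqeval}) is antilinear on $T_xE$ and linear on its $h$-orthogonal complement. The complex structure of $Y_w$ is therefore obtained from that of $V$ by changing its sign on $T_xE$. So $\omega$ is positive on $T_xE$ and negative on the complement.
\end{proof}

\section{Proof of Theorem \ref{theoconormal}}\label{secconormal}

From now on, $n\geq2$ and $G$ is the symmetric group $\mathfrak{S}_{n+1}$. We take
$$V=\Big\{v\in\mathbb{C}^{n+1},\ \sum_jv_j=0\Big\},\qquad\Lambda=V\cap\mathbb{Z}[i]^{n+1},\qquad h(u,v)=\sum_ju_j\overline{v}_j.$$
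The group $G$ acts on $V$ by permuting the coordinates, preserving $\Lambda$ and $h$. This representation is self-dual, and $\omega$ is integral on $\Lambda$.

Let $C$ be the elliptic curve $\mathbb{C}/\mathbb{Z}[i]$, with origin $o$. Then $A=V/\Lambda$ is the kernel of the sum map $C^{n+1}\rightarrow C$. By Abel's theorem, the map $(x_j)\mapsto\sum_j[x_j]$ is a quotient map
$$\pi:A\rightarrow A/G=|(n+1)o|\cong\mathbb{P}^n.$$

A {\it Young subgroup} of $G$ is a subgroup $H=\prod_j\mathfrak{S}_{k_j}$ consisting of the permutations which preserve each block of a partition of $\{1,\ldots,n+1\}$. We write
$$r(H)=\sum_j(k_j-1)=n-{\rm dim}\,V^H.$$
The stabilizer of a point of $A$ is a Young subgroup, and so is the intersection of two Young subgroups.

\subsection{A symplectic resolution}

The quotient that we will have to resolve is locally, but not globally, of the kind appearing in the construction of generalized Kummer varieties. Haiman's description of the Hilbert scheme of the plane as a blow-up allows us to glue the local resolutions.

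\begin{prop}\label{propres}
Let $Y$ be a holomorphic symplectic manifold of dimension $2n$ with a symplectic action of $G$. Assume that

(*) for any $y\in Y$, the stabilizer $G_y$ is a Young subgroup and $T_yY\cong V\oplus V$ as a representation of $G_y$.

Then there is a resolution of singularities $\tau:X\rightarrow Y/G$, which is an isomorphism over the set of free orbits, such that:

(i) The symplectic form of $Y$ induces a holomorphic symplectic form on $X$.

(ii) The fiber of $\tau$ over the orbit of $y$ is connected, of dimension $r(G_y)$.

(iii) If $s_1,\ldots,s_c$ are germs of $G_y$-invariant holomorphic functions at $y$ with independent differentials, the induced functions on $X$ have independent differentials along this fiber.
\end{prop}

\begin{proof}
Let $q:Y\rightarrow Y/G$ be the quotient map and let $\mathcal{A}\subset q_*\mathcal{O}_Y$ be the coherent subsheaf on which $G$ acts by the sign character. For $k>0$, let $\mathcal{A}^k\subset q_*\mathcal{O}_Y$ be the image of $\mathcal{A}^{\otimes k}$ under multiplication, and let $\mathcal{A}^0=\mathcal{O}_{Y/G}$. We define $\tau:X\rightarrow Y/G$ as the relative analytic Proj of $\bigoplus_{k\geq0}\mathcal{A}^k$.

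Let $y\in Y$ and $H=G_y$. Restriction to a neighborhood of $y$ identifies the stalk of $\mathcal{A}$ at $q(y)$ with the module of $H$-alternating germs at $y$, compatibly with taking powers. The action of $H$ can be linearized near $y$. So, by (*), $\tau$ is isomorphic near $q(y)$ to the projective morphism
$$\tau_H:X_H\rightarrow(V\oplus V)/H$$
near the origin, where $\tau_H$ is defined in the same way from the $H$-alternating polynomials.

This construction commutes with taking the product with a trivial representation, and $V\oplus V\oplus\mathbb{C}^2=\prod_j(\mathbb{C}^2)^{k_j}$. Haiman's theorem \cite[Proposition 2.6]{haiman} says that, for $\mathfrak{S}_k$ acting on $(\mathbb{C}^2)^k$, the construction gives the Hilbert--Chow morphism ${\rm Hilb}^k(\mathbb{C}^2)\rightarrow(\mathbb{C}^2)^k/\mathfrak{S}_k$. For a product of such actions, the graded algebra is the Segre product of the graded algebras of the factors. Hence
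$$X_H\times\mathbb{C}^2\cong\prod_j{\rm Hilb}^{k_j}(\mathbb{C}^2).$$
The Hilbert--Chow morphism is a crepant resolution \cite{fogarty}, \cite{beauville}. It is an isomorphism over the free orbits, and its fiber over the origin is irreducible of dimension $k-1$ \cite{briancon}. It follows that $\tau$ is a crepant resolution, is an isomorphism over the free orbits, and satisfies (ii).

The symplectic form $\sigma_Y$ descends to the set of free orbits. It extends to a holomorphic $2$-form $\sigma_X$ on $X$, as invariant forms do on any resolution of a quotient singularity (see \cite[Proposition 2.4]{beausing}), and $\sigma_X$ is closed by continuity. By (*), the action is free in codimension $1$, so $\sigma_Y^n$ generates the dualizing sheaf of $Y/G$. As $\tau$ is crepant, $\sigma_X^n$ vanishes nowhere. This proves (i).

For (iii), we can assume $s_l(y)=0$. The $s_l$ span an $H$-invariant subspace of the maximal ideal $\mathfrak{m}_y$, which injects into $\mathfrak{m}_y/\mathfrak{m}_y^2$. By complete reducibility, it is contained in the image of an equivariant splitting of $\mathfrak{m}_y\rightarrow\mathfrak{m}_y/\mathfrak{m}_y^2$. We can thus choose the linearization in the form $T'\times\mathbb{C}^c$, where $H$ acts trivially on $\mathbb{C}^c$ and the $s_l$ are the coordinates on this factor. Then $X_H$ is the product of a manifold by $\mathbb{C}^c$, which proves (iii).
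\end{proof}

\subsection{Construction of the fibration}

Let $Z\subset\mathbb{P}^n$ be as in Theorem \ref{theoconormal}. We can replace $Z$ by its image under a general projective transformation, since this does not change its conormal bundle $N_Z^*$. Then $Z$ is not contained in the branch divisor of $\pi$ and, by Kleiman's theorem \cite{kleiman}, $\pi$ is transverse to $Z$. Thus
$$E:=\pi^{-1}(Z)\subset A$$
is a $G$-invariant submanifold of dimension $e$, on which $G$ acts generically freely, with quotient $Z$. It is connected, because the inverse image of an irreducible subvariety of positive dimension under a finite surjective morphism from an irreducible variety to $\mathbb{P}^n$ is connected \cite{FH}.

By transversality, the pull-back of $1$-forms gives a $G$-equivariant isomorphism
\begin{eqnarray}\label{eqpullback}
N^*_E\cong E\times_ZN_Z^*,
\end{eqnarray}
where $G$ acts on the right-hand side only through $E$. In particular $N_E^*/G=N_Z^*$.

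We view $T^*\mathbb{P}^n$ as the set of pairs $(l,\alpha)$, where $l\subset\mathbb{C}^{n+1}$ is a line and $\alpha$ is an endomorphism of $\mathbb{C}^{n+1}$ such that ${\rm Im}\,\alpha\subset l\subset{\rm Ker}\,\alpha$. The second projection restricts to a map
\begin{eqnarray}\label{eqmu}
\mu:N^*_Z\rightarrow{\rm End}(\mathbb{C}^{n+1}),
\end{eqnarray}
which is proper, and is linear and injective on each fiber of $N_Z^*$. We fix a Hermitian norm on ${\rm End}(\mathbb{C}^{n+1})$. For $\epsilon>0$, let $U\subset N_Z^*$ be the disc bundle defined by $\|\mu\|<\epsilon$, and let
$$W=E\times_ZU\subset N^*_E,\qquad\pi_W:W\rightarrow W/G=U.$$
As $E$ is compact, Proposition \ref{propkey} holds on $W$ for $\epsilon$ small enough. We fix such an $\epsilon$ and get the smooth Lagrangian fibration $\rho:Y\rightarrow W$ of Section \ref{sectori}.

\begin{lemm}\label{leaction}
The action of $G$ on $W$ lifts to a symplectic action on $Y$, which corresponds under (\ref{eqdiffeo}) to the diagonal action on $W\times A$. It satisfies condition (*).
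\end{lemm}

\begin{proof}
As $h$ is $G$-invariant, formula (\ref{eqtheta}) gives
$$\theta_{gv}(gu,\xi\circ g^{-1})=\theta_v(u,\xi)\quad{\rm for}\ g\in G.$$
The natural symplectic action of $g$ on $T^*W$ thus sends $\theta_v(w)$ to $\theta_{gv}(gw)$. Since $G$ preserves $\Lambda$, the first statement follows.

Let $y=(w,a)\in W\times A$ and let $x\in E$ be the image of $w$. By (\ref{eqpullback}), $G_x$ acts trivially on $N^*_{E,x}$. Hence $G_w=G_x$, and $G_y=G_x\cap G_a$ is a Young subgroup. We have exact sequences of representations of $G_x$
$$0\rightarrow N^*_{E,x}\rightarrow T_wW\rightarrow T_xE\rightarrow0,\qquad0\rightarrow T_xE\rightarrow V\rightarrow N_{E,x}\rightarrow0.$$
They split, and $N_{E,x}$ is a trivial representation, so
\begin{eqnarray}\label{eqrep}
T_wW\cong V\cong T_w^*W\quad\text{as representations of }G_x.
\end{eqnarray}
Finally, $G_y$ acts by group automorphisms on the torus $Y_w=T^*_wW/\Lambda$. We thus have an exact sequence of representations of $G_y$
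$$0\rightarrow T_w^*W\rightarrow T_yY\rightarrow T_wW\rightarrow0,$$
which gives $T_yY\cong V\oplus V$.
\end{proof}

Let $\tau:X\rightarrow Y/G$ be the resolution given by Proposition \ref{propres}. We define $p$ as the composite map
$$p:X\stackrel{\tau}{\rightarrow}Y/G\rightarrow W/G=U.$$
It is proper and surjective. Its fiber over $\pi_W(w)$ is $\tau^{-1}(Y_w/G_w)$, which is connected since $\tau$ is proper with connected fibers. For general $w$, the group $G_w$ is trivial, and $p$ is isomorphic to $\rho$ over a neighborhood of $\pi_W(w)$, compatibly with the symplectic forms. So $p$ is a Lagrangian fibration.

\begin{proof}[Proof of Theorem \ref{theoconormal}(i), (ii), (iii) and (v)]
(i) Let $w\in W$ and let $H\subset G_w$ be a Young subgroup. By (\ref{eqrep}), the fixed locus of $H$ in $Y_w$ has dimension $n-r(H)$. Over the orbit of a point with stabilizer $H$, the fiber of $\tau$ has dimension $r(H)$. Stratifying $Y_w$ by the stabilizers, we conclude that the fiber of $p$ over $\pi_W(w)$ has dimension at most $n$. The reverse inequality holds since ${\rm dim}\,X-{\rm dim}\,U=n$.

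(ii) Let $s_1,\ldots,s_{n-e}$ be local equations of the zero section of $U$, given by a local trivialization of $N^*_Z$. By (\ref{eqpullback}), their pull-backs to $W$ have independent differentials. The same is true on $Y$, as $\rho$ is a submersion, and these pull-backs are $G$-invariant. By Proposition \ref{propres}(iii), the functions $s_l\circ p$ have independent differentials. So $p^{-1}(Z)$, with its natural analytic structure, is smooth of codimension $n-e$. It is compact since $p$ is proper.

(iii) Quotient singularities are rational, so $R\tau_*\mathcal{O}_X=\mathcal{O}_{Y/G}$. Direct images by finite maps and $G$-invariants are exact functors. The isomorphism of Lemma \ref{lehodge}(i) is $G$-equivariant, because $G$ preserves $h$ and the symplectic form of $T^*A$. Hence
$$R^1p_*\mathcal{O}_X=(\pi_{W*}R^1\rho_*\mathcal{O}_Y)^G=(\pi_{W*}\Omega_W)^G=\Omega_U.$$
The last equality holds because both $W$ and $U=W/G$ are smooth: the stabilizers are reflection groups, whose invariant holomorphic forms come from the quotient \cite{solomon}.

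(v) The class $\omega$ is integral, constant in the trivialization (\ref{eqdiffeo}), and $G$-invariant. It thus defines a monodromy invariant integral class on the general fiber of $p$, and we apply Lemma \ref{lehodge}(ii).
\end{proof}

\subsection{The fundamental group}

We use the following theorem of Armstrong \cite{armstrong}. If a discrete group $\Gamma$ acts faithfully and properly on a simply connected manifold $M$, then $\pi_1(M/\Gamma)\cong\Gamma/\Gamma_0$, where $\Gamma_0$ is the subgroup generated by the elements having a fixed point.

\begin{proof}[Proof of Theorem \ref{theoconormal}(iv)]
A resolution of a complex space with quotient singularities induces an isomorphism on fundamental groups \cite[Theorem 7.8]{kollarpi}, so $\pi_1(X)\cong\pi_1(Y/G)$. By Lemma \ref{leaction}, $Y/G$ is homeomorphic to $(W\times A)/G$, which retracts by deformation onto $(E\times A)/G$.

Let $\widetilde{E}$ be the universal cover of $E$, and let $\Pi$ be the group of all lifts to $\widetilde{E}$ of elements of $G$. It acts on $V$ and $\Lambda$ through $G$. With $\Gamma=\Lambda\rtimes\Pi$, we have
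$$Z=\widetilde{E}/\Pi,\qquad(E\times A)/G=(\widetilde{E}\times V)/\Gamma.$$
By Armstrong's theorem, it suffices to prove that $\Gamma_0=\Lambda\rtimes\Pi_0$. The inclusion $\Gamma_0\subset\Lambda\rtimes\Pi_0$ is seen by projecting to $\widetilde{E}$. We also have $\Pi_0\subset\Gamma_0$, because $\Pi$ fixes $0\in V$. It remains to show that $\Lambda\subset\Gamma_0$.

As $e>0$, $Z$ meets the branch divisor of $\pi$, so some point of $E$ has two equal coordinates. All transpositions being conjugate, each transposition $s\in G$ has a fixed point in $E$. It thus has a lift $\widetilde{s}\in\Pi_0$ fixing a point $\widetilde{x}\in\widetilde{E}$. For $\lambda\in\Lambda$, the element $(\lambda-s\lambda,\widetilde{s})$ of $\Gamma$ fixes $(\widetilde{x},\lambda)$, and therefore $\lambda-s\lambda\in\Gamma_0$.

Let $\varepsilon_1,\ldots,\varepsilon_{n+1}$ be the standard basis of $\mathbb{C}^{n+1}$, and let $j\neq k$. Since $n\geq2$, there is an index $l$ different from $j$ and $k$. For $s=(j\,k)$ and $\lambda=a(\varepsilon_j-\varepsilon_l)$, $a\in\mathbb{Z}[i]$, we get $\lambda-s\lambda=a(\varepsilon_j-\varepsilon_k)$. These vectors generate $\Lambda$, which concludes the proof.
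\end{proof}

\section{Proof of Theorem \ref{theomain} and Corollary \ref{corobase}}\label{secproofs}

The map $\mu$ of (\ref{eqmu}) sends $U$ properly to the ball of radius $\epsilon$ in ${\rm End}(\mathbb{C}^{n+1})$. We have $\mu^{-1}(0)=Z$, and $\mu$ is an embedding away from $Z$, since a nonzero $\alpha$ determines $l={\rm Im}\,\alpha$. The Stein factorization of $\mu$ is thus a proper map
$$b:U\rightarrow B$$
onto a normal complex space, which contracts $Z$ to a point $0\in B$ and is an isomorphism elsewhere. Let
\begin{eqnarray}\label{eqf}
f=b\circ p:X\rightarrow B.
\end{eqnarray}
This map is proper and surjective, has connected fibers, and has the same general fiber as $p$. It is therefore a Lagrangian fibration. By Theorem \ref{theoconormal}, the fiber $f^{-1}(0)=p^{-1}(Z)$ has dimension $n+e$, and all the other fibers have dimension $n$.

\begin{proof}[Proof of Theorem \ref{theomain}]
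We take for $Z$ a hyperplane $\mathbb{P}({\rm Ker}\,\phi)$, where $\phi$ is a linear form on $\mathbb{C}^{n+1}$. Then $e=n-1>0$. The conormal bundle $N_Z^*$ is the set of pairs $(l,u\otimes\phi)$ with $u\in l\subset{\rm Ker}\,\phi$. It is thus the blow-up of the origin in ${\rm Ker}\,\phi\cong\mathbb{C}^n$, and $\mu$ is the blow-down map. So $B$ is a ball in $\mathbb{C}^n$, and $b$ is its blow-up at $0$, with exceptional divisor $Z$.

The manifold $X$ is simply connected by Theorem \ref{theoconormal}(iv). Statements (i) and (iii) for the fibration (\ref{eqf}) follow from Theorem \ref{theoconormal}(i), (ii) and (v).

For (ii), we note that $K_X\cong\mathcal{O}_X$ and consider the Leray spectral sequence
$$E_2^{j,k}=R^jb_*R^kp_*\mathcal{O}_X\Rightarrow R^{j+k}f_*\mathcal{O}_X.$$
As $B$ is smooth, $E_2^{j,0}=R^jb_*\mathcal{O}_U=0$ for $j>0$. Hence $E_2^{1,1}=E_\infty^{1,1}$ is a subsheaf of $R^2f_*\mathcal{O}_X$. By Theorem \ref{theoconormal}(iii), this subsheaf is $R^1b_*\Omega_U$, which is supported at $0$. It is nonzero, because the class $c_1(\mathcal{O}_U(-Z))\in H^1(U,\Omega_U)$ restricts to the hyperplane class in $H^1(Z,\Omega_Z)$.
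\end{proof}

\begin{proof}[Proof of Corollary \ref{corobase}]
(i) We take for $Z$ a smooth hypersurface of degree $d\geq n+2$ in $\mathbb{P}^n$. Then $N_Z^*=\mathcal{O}_Z(-d)$, and $B$ is a neighborhood of the vertex of the cone ${\rm Spec}\,\bigoplus_{k\geq0}H^0(Z,\mathcal{O}_Z(kd))$.

As $U$ retracts holomorphically onto $Z$, the stalk of $R^{n-1}b_*\mathcal{O}_U$ at $0$ surjects onto $H^{n-1}(Z,\mathcal{O}_Z)\neq0$. So the singularity is not rational.

As $K_Z=\mathcal{O}_Z(d-n-1)$ is a rational multiple of $\mathcal{O}_Z(d)$, the divisor $K_B$ is $\mathbb{Q}$-Cartier. Writing $K_U=b^*K_B+aZ$, the adjunction formula gives $d-n-1=-(a+1)d$, that is,
$$a=-2+\frac{n+1}{d}<-1.$$
So the singularity is not log canonical.

(ii) We take for $Z$ a line in $\mathbb{P}^3$. Then $N_Z^*=\mathcal{O}_{\mathbb{P}^1}(-1)^{\oplus2}$ and $b$ is a small resolution of a three-dimensional ordinary double point. The manifold $X$ is simply connected by Theorem \ref{theoconormal}(iv).
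\end{proof}

\begin{thebibliography}{99}
\bibitem{ACD} D. V. Alekseevsky, V. Cort\'es, C. Devchand. Special complex manifolds, J. Geom. Phys. 42 (2002), 85-105.
\bibitem{armstrong} M. A. Armstrong. The fundamental group of the orbit space of a discontinuous group, Proc. Cambridge Philos. Soc. 64 (1968), 299-301.
\bibitem{beauville} A. Beauville. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. 18 (1983), 755-782.
\bibitem{beausing} A. Beauville. Symplectic singularities, Invent. Math. 139 (2000), 541-549.
\bibitem{blanchard} A. Blanchard. Sur les vari\'et\'es analytiques complexes, Ann. Sci. \'Ecole Norm. Sup. 73 (1956), 157-202.
\bibitem{bogomolov} F. A. Bogomolov. On Guan's examples of simply connected non-K\"ahler compact complex manifolds, Amer. J. Math. 118 (1996), 1037-1046.
\bibitem{briancon} J. Brian\c{c}on. Description de ${\rm Hilb}^n\,\mathbb{C}\{x,y\}$, Invent. Math. 41 (1977), 45-89.
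\bibitem{calabi} E. Calabi. Construction and properties of some $6$-dimensional almost complex manifolds, Trans. Amer. Math. Soc. 87 (1958), 407-438.
\bibitem{dcks} M. A. de Cataldo, Y.-J. Kim, C. Schnell. Meromorphic group actions and the support theorem for Lagrangian fibrations, arXiv:2607.12312.
\bibitem{DM} R. Donagi, E. Markman. Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles, in {\it Integrable systems and quantum groups}, Lecture Notes in Math. 1620, Springer (1996), 1-119.
\bibitem{fogarty} J. Fogarty. Algebraic families on an algebraic surface, Amer. J. Math. 90 (1968), 511-521.
\bibitem{freed} D. S. Freed. Special K\"ahler manifolds, Comm. Math. Phys. 203 (1999), 31-52.
\bibitem{FH} W. Fulton, J. Hansen. A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings, Ann. of Math. 110 (1979), 159-166.
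\bibitem{guan} D. Guan. Examples of compact holomorphic symplectic manifolds which are not K\"ahlerian II, Invent. Math. 121 (1995), 135-145.
\bibitem{haiman} M. Haiman. $t,q$-Catalan numbers and the Hilbert scheme, Discrete Math. 193 (1998), 201-224.
\bibitem{hitchin} N. J. Hitchin. The moduli space of complex Lagrangian submanifolds, Asian J. Math. 3 (1999), 77-91.
\bibitem{hwang} J.-M. Hwang. Base manifolds for fibrations of projective irreducible symplectic manifolds, Invent. Math. 174 (2008), 625-644.
\bibitem{kleiman} S. L. Kleiman. The transversality of a general translate, Compositio Math. 28 (1974), 287-297.
\bibitem{kollar} J. Koll\'ar. Higher direct images of dualizing sheaves I, Ann. of Math. 123 (1986), 11-42.
\bibitem{kollarpi} J. Koll\'ar. Shafarevich maps and plurigenera of algebraic varieties, Invent. Math. 113 (1993), 177-215.
\bibitem{matsubase} D. Matsushita. On fibre space structures of a projective irreducible symplectic manifold, Topology 38 (1999), 79-83.
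\bibitem{matsuequi} D. Matsushita. Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds, Math. Res. Lett. 7 (2000), 389-391.
\bibitem{openai} OpenAI. Projective-space bases of Lagrangian fibrations, preprint, September 2026.
\bibitem{solomon} L. Solomon. Invariants of finite reflection groups, Nagoya Math. J. 22 (1963), 57-64.
\bibitem{takegoshi} K. Takegoshi. Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms, Math. Ann. 303 (1995), 389-416.
\end{thebibliography}
\end{document}
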